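\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A short construction of the restricted unipotent radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine group scheme of finite type over a field. Sercombe proved that $G$ has a largest unipotent normal subgroup, and that this subgroup is compatible with separable algebraic extensions of the field. We prove both statements with one short argument in linear algebra. The subgroup is the kernel of the action of $G$ on the socle layers of a faithful representation.
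\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of algebraic groups begins by dividing out a unipotent normal subgroup. Here a group scheme over a field is called \textit{unipotent} if it is isomorphic to a closed subgroup scheme of the upper unitriangular matrices in some $\GL_n$.

Among the smooth connected unipotent normal subgroups of an affine algebraic group, one of maximal dimension contains all the others. This is the classical unipotent radical. For arbitrary subgroup schemes the dimension argument fails, because ascending chains need not stop. In characteristic $p>0$ the additive group already contains the chain $\alpha_p\subset\alpha_{p^2}\subset\cdots$. Sercombe \cite[Thm.\ 1.1]{Se1} showed that the conclusion holds nonetheless.

\begin{thm}[Sercombe]\label{main}
Let $G$ be an affine group scheme of finite type over a field $k$. Then $G$ has a unipotent normal subgroup $\Rad_u(G)$ in which every unipotent normal subgroup of $G$ is contained. For each separable algebraic extension $K/k$ we have $\Rad_u(G_K)=\Rad_u(G)_K$.
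\end{thm}

Throughout, $k$ and $G$ are as in the theorem, so $G$ need be neither smooth nor connected. Subgroups are closed subgroup schemes, and modules are finite-dimensional rational representations. A $G$-module $V$ is \textit{faithful} if $G\to\GL(V)$ is a closed immersion, and \textit{semisimple} if it is a sum of simple submodules. In the terminology of \cite{Se1}, $\Rad_u(G)$ is the \textit{restricted unipotent radical}, and $G$ is \textit{pseudo-$p$-reductive} when $\Rad_u(G)=1$.

Theorem \ref{main} has since been used to construct the Fitting subgroup and to study the hypercenter of a connected algebraic group \cite{Se2}. The only earlier proof that we know in this generality is the original one \cite[\S 2]{Se1}. It forms the schematic union of all unipotent normal subgroups and shows that this is a normal subgroup. To prove that the union is unipotent, it passes to an algebraic closure and treats the reduced subgroup and the Frobenius kernels separately, using Cartier's theorem and results from SGA3. Base change is then a further step.

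We instead write $\Rad_u(G)$ as the kernel of the action on the layers of a flag, so that it is visibly a normal unipotent subgroup. A single check gives its maximality over $k$ and over every $K$. The proof uses no unions, products or quotients of subgroups, and it is the same in all characteristics. The only theorem on algebraic groups that it quotes is that every affine group scheme of finite type over a field has a faithful module \cite[Cor.\ 4.10]{Mi}.

The ingredients are known. The closest earlier argument is that of Berglund--Zeman \cite[\S 2.2.1]{BZ}. For groups over $\mathbb{Q}$, they identify the unipotent radical with the kernel of the action on the semisimplification of a faithful module, a fact they regard as presumably well known. The Galois descent of the socle series is also standard, and is recorded by Bate--Stewart \cite[Lem.\ I.1.7]{BS}. Our contribution is to observe that the kernel construction needs no smoothness, and that applying it to the socle series over a separable closure proves all of Theorem \ref{main} at once.

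The method also gives a way to compute the radical.

\begin{cor}\label{formula}
Let $0=V_0\subset\dots\subset V_r=V$ be a composition series of a faithful $G$-module. Then $\Rad_u(G)$ is the kernel of the action of $G$ on $\bigoplus_i V_i/V_{i-1}$. Moreover, $G$ is pseudo-$p$-reductive if and only if it has a faithful semisimple module.
\end{cor}

For reductive $G$, the link between faithful semisimple modules and unipotent normal subgroup schemes appears in work of Vasiu \cite{Va}.

\section{The radical as a kernel}

This section contains the proof of Theorem \ref{main}. Tensor products are over $k$, and $R$ denotes an arbitrary commutative $k$-algebra. Since $k$ is a field, kernels and preimages under linear maps commute with $-\otimes R$.

We need one textbook lemma. We prove it from the definition, to make clear that it holds for non-reduced groups. The weight filtration in the proof is the usual one; see \cite[\S 8.3]{Wa} or \cite[Thm.\ 14.5]{Mi}.

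\begin{lem}\label{trivial}
A unipotent normal subgroup $U$ of $G$ acts trivially on every semisimple $G$-module $M$.
\end{lem}

\begin{proof}
We may assume that $M$ is simple. Let $A=\mathcal{O}(U)$, and let $\rho:M\to M\otimes A$ be the coaction, which sends $m$ to the function $h\mapsto hm$ on $U$. The fixed space $M^U$ is the kernel of $\delta:m\mapsto\rho(m)-m\otimes 1$. It suffices to show that $M^U$ is a non-zero $G$-submodule.

Let $m\in M^U$ and $g\in G(R)$, and let $u\in U(A)$ be the universal point. By normality $g^{-1}ug\in U(A\otimes R)$, so
$$u(gm)=g(g^{-1}ug)m=gm\quad\text{in } M\otimes A\otimes R.$$
This says that $gm\in\ker(\delta\otimes R)=M^U\otimes R$. Thus $M^U$ is a $G$-submodule.

Now embed $U$ in a group of upper unitriangular matrices, so that $A$ is generated by the matrix entries $x_{ij}$ with $i<j$. Give $x_{ij}$ weight $j-i$. Let $A_d\subseteq A$ be the span of the monomials of weight at most $d$, with $A_{-1}=0$, and put $M_d=\rho^{-1}(M\otimes A_d)$. Right translation $r_u$ by a point $u\in U(R)$ is the $R$-algebra automorphism of $A\otimes R$ given by
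$$x_{ij}\longmapsto x_{ij}+\sum_{i<l<j}x_{il}u_{lj}+u_{ij}.$$
Hence $(r_u-1)A_d\subseteq A_{d-1}\otimes R$. Since $\rho(um)=(1\otimes r_u)\rho(m)$, it follows that $(u-1)M_d\subseteq M_{d-1}\otimes R$. We have $M_{-1}=0$ because $\rho$ is injective, and $M_d=M$ for large $d$. So the first non-zero $M_d$ lies in $M^U$.
\end{proof}

\underline{Proof of Theorem \ref{main}.}

Let $V$ be a faithful $G$-module, let $L$ be a separable closure of $k$, and let $\Gamma=\Gal(L/k)$.

\begin{proof}
Let $0=S_0\subset S_1\subset\dots\subset S_r=V_L$ be the socle series of the $G_L$-module $V_L=V\otimes L$. That is, $S_i$ is the sum of the submodules that are minimal among those strictly containing $S_{i-1}$. Each $S_i/S_{i-1}$ is semisimple.

Since the action of $G$ is defined over $k$, the group $\Gamma$ permutes the $G_L$-submodules of $V_L$. It preserves inclusions, so it stabilises every $S_i$. In coordinates given by a basis of $V$, the reduced echelon basis of $S_i$ is unique, so it is fixed by $\Gamma$ and lies in $V$. Thus $S_i=(V_i)_L$, where $V_i=S_i\cap V$. Each $V_i$ is a $G$-submodule, because the map $V_i\to(V/V_i)\otimes\mathcal{O}(G)$ induced by the coaction vanishes after tensoring with $L$. Define
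$$N:=\ker\Big(G\longrightarrow\prod_{i=1}^r\GL(V_i/V_{i-1})\Big).$$
This is a normal subgroup of $G$. It is unipotent, since it is upper unitriangular in any basis of $V$ adapted to the flag $(V_i)$.

Let $K/k$ be a separable algebraic extension, which we may take to lie in $L$. Then $N_K$ is a unipotent normal subgroup of $G_K$. Let $U$ be any other. By Lemma \ref{trivial}, applied over $L$, the group $U_L$ acts trivially on each $S_i/S_{i-1}=(V_i/V_{i-1})_L$. So $U_L\subseteq N_L$. An inclusion of defining ideals can be checked after a field extension, so $U\subseteq N_K$.

Therefore $N_K$ is the largest unipotent normal subgroup of $G_K$. The case $K=k$ shows that $\Rad_u(G)$ exists and equals $N$. The general case then reads $\Rad_u(G_K)=\Rad_u(G)_K$.
\end{proof}

\section{Faithful semisimple modules}

Here we deduce Corollary \ref{formula} and apply it to an example.

\underline{Proof of Corollary \ref{formula}.}

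\begin{proof}
Let $W=\bigoplus_i V_i/V_{i-1}$. The kernel of $G\to\GL(W)$ is normal, and it is upper unitriangular in a basis of $V$ adapted to the series. So it lies in $\Rad_u(G)$. Since $W$ is semisimple, Lemma \ref{trivial} gives the reverse inclusion.

If $\Rad_u(G)=1$ then $W$ is faithful, because a homomorphism of affine $k$-groups with trivial kernel is a closed immersion \cite[\S 15.3]{Wa}. Conversely, if $G$ has a faithful semisimple module then $\Rad_u(G)=1$ by Lemma \ref{trivial}.
\end{proof}

The following familiar group (see \cite[Ex.\ 1.1.3]{CGP}) shows that Theorem \ref{main} needs the extension to be separable.

\begin{example}
Suppose $k$ has characteristic $p>0$, and let $K=k(a^{1/p})$ with $a\in k\setminus k^p$. Let $G$ be the Weil restriction $R_{K/k}(\mathbb{G}_m)$, acting faithfully on the $k$-vector space $V=K$ by multiplication. The group $G(k)=K^\times$ is transitive on the non-zero vectors. So $V$ is simple, and $\Rad_u(G)=1$.

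On the other hand, $G_K$ is the unit group of the algebra $V_K\cong K[t]/(t^p)$. The ideals $(t^i)$ form a composition series of $V_K$, and a unit acts on each factor through its constant term. By Corollary \ref{formula}, $\Rad_u(G_K)$ is the group of units with constant term $1$, which has dimension $p-1$.
\end{example}

\end{document}
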